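\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\dom}{\mathscr D}
\newcommand{\fra}{\mathfrak a}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ui}{\mathrm i}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Maximal regularity for non-autonomous forms]{A short proof of maximal $L_p$-regularity for non-autonomous forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the operators $A(t)$ on a Hilbert space $H$ come from sesquilinear forms with a common domain, and suppose that the modulus of continuity $\omega$ of the forms satisfies $\int_0^\tau \omega(t)t^{-3/2}\ud t<\infty$. Haak and Ouhabaz proved that the problem
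\[
u'(t)+A(t)u(t)=f(t),\qquad u(0)=u_0,
\]
has maximal $L_p$-regularity for $1<p<\infty$. We obtain their theorem as a small perturbation of the autonomous case, by a contraction argument for the half derivative of $u$. No pseudo-differential operators, representation formulas or semigroups are used. All $u_0\in(H,\dom(A(0)))_{1-1/p,p}$ are admitted without a further condition on $\omega$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $V$ and $H$ be Hilbert spaces, both real or both complex, with $V$ continuously and densely embedded in $H$. As usual $V\hookrightarrow H\hookrightarrow V'$, where $V'$ is the (anti-)dual of $V$ and the pairing $\dual{\cdot}{\cdot}$ of $V'$ with $V$ extends the scalar product of $H$. The subject of this note is the Cauchy problem
\begin{equation}\label{eq:P}\tag{P}
\left\{
\begin{array}{rcl}
u'(t)+A(t)u(t)&=&f(t),\quad t\in(0,\tau],\\
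u(0)&=&u_0,
\end{array}\right.
\end{equation}
governed by sesquilinear forms $\fra(t;\cdot,\cdot)$, $0\le t\le\tau$. Our standing hypotheses, with constants $M,\alpha>0$ and $\delta\in\RR$ independent of $t$, are:
\begin{enumerate}
\item[{[H1]}] each form has domain $V$;
\item[{[H2]}] $|\fra(t;u,v)|\le M\norm u_V\norm v_V$ for $u,v\in V$;
\item[{[H3]}] $\Re\fra(t;v,v)+\delta\norm v_H^2\ge\alpha\norm v_V^2$ for $v\in V$.
\end{enumerate}
The identity $\dual{\calA(t)u}{v}=\fra(t;u,v)$ defines an operator $\calA(t)\in\calB(V,V')$, and $A(t)$ is its restriction to
\[
\dom(A(t))=\{v\in V:\ \calA(t)v\in H\}.
\]
This domain, which carries the graph norm, may vary with $t$. We fix $p\in(1,\infty)$ and denote the corresponding real interpolation spaces by
\[
E_t:=(H,\dom(A(t)))_{1-1/p,\,p}.
\]

\begin{definition}
Problem \eqref{eq:P} has \emph{maximal $L_p$-regularity} for the initial value $u_0$ if, whenever $f\in L_p(0,\tau;H)$, exactly one function $u\in W^1_p(0,\tau;H)$ satisfies $u(0)=u_0$ and, for almost every $t$, both $u(t)\in\dom(A(t))$ and $u'(t)+A(t)u(t)=f(t)$.
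\end{definition}

The autonomous case goes back to de Simon \cite{deSimon}. Lions \cite{Lions} solved the non-autonomous equation in $V'$ for $p=2$, and asked how regular the forms must be in time for maximal regularity to hold in $H$; see the survey \cite{ADF}. Ouhabaz and Spina \cite{OS}, building on Hieber and Monniaux \cite{HM}, showed that H\"older continuity of order greater than $1/2$ suffices when $u_0=0$. Haak and Ouhabaz \cite{HO} replaced this by a Dini condition and treated non-zero initial values. H\"older continuity of order $1/2$ does not suffice, as shown by Fackler \cite{Fa17} for abstract forms and by Niebel \cite{Niebel} for operators in divergence form.

The proof in \cite{HO} starts from Lions' solution and the representation formula of Acquistapace and Terreni \cite{AT}. Its main steps are an $L_2$-bound for a pseudo-differential operator with a rough operator-valued symbol, and H\"ormander estimates for the kernel of this operator and of its adjoint. Fackler's extension to Banach spaces \cite{Fa18} also passes through that formula and through pseudo-differential operators. For $p=2$ there is a more elementary approach, due to Dier and Zacher \cite{DZ} and developed by Auscher and Egert \cite{AE} and by Trostorff and Waurick \cite{TW}. It combines a commutator estimate for a half derivative in time with coercivity in a Hilbert space of functions of time, and the latter ties it to $p=2$.

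We give a short proof, the same for every $p$, of the main theorem of \cite{HO} in the following form.

\begin{theorem}\label{thm:main}
Assume {\rm[H1]--[H3]}, and let $\omega:[0,\tau]\to[0,\infty)$ be a non-decreasing function such that
\begin{equation}\label{eq:modulus}
|\fra(t;u,v)-\fra(s;u,v)|\le\omega(|t-s|)\norm u_V\norm v_V\qquad(s,t\in[0,\tau],\ u,v\in V)
\end{equation}
and
\begin{equation}\label{eq:dini}
\int_0^\tau\frac{\omega(s)}{s^{3/2}}\ud s<\infty .
\end{equation}
Let $1<p<\infty$. Then \eqref{eq:P} has maximal $L_p$-regularity for every $u_0\in E_0$. The solution satisfies $u(\tau)\in E_\tau$ and, with $C$ independent of $f$ and $u_0$,
\begin{equation}\label{eq:main}
\norm u_{W^1_p(0,\tau;H)}+\norm{A(\cdot)u(\cdot)}_{L_p(0,\tau;H)}+\norm{u(\tau)}_{E_\tau}
\le C\bigl(\norm f_{L_p(0,\tau;H)}+\norm{u_0}_{E_0}\bigr).
\end{equation}
\end{theorem}

For $u_0\neq0$, the statement in \cite{HO} also requires $\int_0^\tau(\omega(s)/s)^p\ud s<\infty$. We do not need this condition, because we treat initial values by an extension argument from \cite{DZ,Fa18}. The next two consequences contain the corollaries of \cite{HO}.

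\begin{corollary}\label{cor:two}
For $p=2$, Theorem~\ref{thm:main} holds with $E_t=\dom((\delta+A(t))^{1/2})$.
\end{corollary}

\begin{corollary}\label{cor:pieces}
Let $0=t_0<\dots<t_n=\tau$. Suppose that on each interval $(t_{j-1},t_j)$ the form $\fra$ agrees with a form $\fra_j$ that satisfies the hypotheses of Theorem~\ref{thm:main} on $[t_{j-1},t_j]$, and write $E^j_t$ for the interpolation spaces belonging to $\fra_j$. If $E^j_{t_j}\subset E^{j+1}_{t_j}$ for $1\le j<n$, then the conclusions of Theorem~\ref{thm:main} hold with $E^1_0$ and $E^n_\tau$ in place of $E_0$ and $E_\tau$.
\end{corollary}

Here is the idea of the proof. On a short interval write $\calA(t)=\calA(a)+B(t)$, with $B(t)$ small. For constant operator domains, it is standard to move $Bu$ to the right-hand side and iterate \cite{PS,Amann,ACFP}. In our situation $Bu$ takes values only in $V'$, so this cannot be done in $L_p(H)$. However, half a derivative in time makes up for one step in the scale $V\subset H\subset V'$. Let $J=(1+\partial_t)^{-1/2}$. The autonomous equation can be solved for right-hand sides in $L_p(H)+JL_p(V')$, with solutions in $W^1_p(H)\cap JL_p(V)$. Moreover $B$ maps $JL_p(V)$ into $JL_p(V')$ with small norm: the kernel of the half derivative has the singularity $s^{-3/2}$, which is the weight in \eqref{eq:dini}. In these spaces the iteration converges.

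The use of the half derivative and of its commutator with the coefficients comes from \cite{DZ,AE,TW}. In particular, for $p=2$ the algebraic identity behind Lemma~\ref{lem:commutator} is in \cite{TW}. For equations in divergence form, $L_p$-estimates with a half derivative on the right-hand side are studied in \cite{JK}. Our contribution is to carry out the classical perturbation argument in the above spaces, so that harmonic analysis is needed only for an equation with constant coefficients.

\section{Preparatory lemmas}\label{sec:lemmas}

Apart from the Lax--Milgram lemma, the proof of Theorem~\ref{thm:main} quotes two classical results, both familiar from the autonomous theory. We abbreviate $L_p(X)=L_p(\RR;X)$ and $W^1_p(X)=W^1_p(\RR;X)$, and put $\widehat y(\xi)=\int_\RR e^{-\ui t\xi}y(t)\ud t$.

\medskip
\noindent\textbf{Mikhlin's theorem} \cite[Theorem~6.1.6]{BL}. \emph{Let $X,Y$ be complex Hilbert spaces and let $m\in C^1(\RR;\calB(X,Y))$ satisfy $\norm{m(\xi)}+\norm{\xi m'(\xi)}\le N$ for all $\xi$. Then the Fourier multiplier with symbol $m$ is bounded from $L_p(X)$ to $L_p(Y)$, with norm at most $c_pN$.}

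\medskip
\noindent\textbf{The trace theorem} \cite[Proposition~1.2.10]{Lu95}. \emph{Let $Y\hookrightarrow H$ be a Banach space and $I$ a half-line with endpoint $a$. Then $v\mapsto v(a)$ is a bounded map from $W^1_p(I;H)\cap L_p(I;Y)$ onto $(H,Y)_{1-1/p,p}$, and the norm of the latter space is equivalent to the quotient norm.}

\medskip
In the first two lemmas the spaces are complex. We write $z=1+\ui\xi$ and take principal square roots. For a function $w$ on $\RR$ with values in a Hilbert space $X$, let
\[
Jw(t):=\int_0^\infty\frac{e^{-s}}{\sqrt{\pi s}}\,w(t-s)\ud s .
\]
The kernel is positive and has Fourier transform
\begin{equation}\label{eq:gamma}
\int_0^\infty\frac{e^{-zs}}{\sqrt{\pi s}}\ud s=z^{-1/2}.
\end{equation}
Hence $J$ has norm at most $1$ on $L_1(X)$ and on $L_p(X)$, and $\widehat{Jw}=z^{-1/2}\widehat w$ for $w\in L_1(X)$.

Throughout this section $\calA\in\calB(V,V')$ is a fixed operator with $\norm\calA\le M$ and $\Re\dual{\calA v}{v}\ge\alpha\norm v_V^2$. Constants depend only on $p$, $M$, $\alpha$ and the norm of the embedding $V\hookrightarrow H$.

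\begin{lemma}\label{lem:autonomous}
There are a constant $C_0$ and a linear map $S:L_p(H)\times L_p(V')\to L_p(V)$ such that the functions $w=S(f,g)$ and $u=Jw$ satisfy $u\in W^1_p(H)$,
\[
u'+\calA u=f+Jg,
\]
and
\begin{equation}\label{eq:autonomous}
\norm w_{L_p(V)}+\norm u_{W^1_p(H)}\le C_0\bigl(\norm f_{L_p(H)}+\norm g_{L_p(V')}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By the Lax--Milgram lemma, $R=R(\xi):=(\ui\xi+\calA)^{-1}\in\calB(V',V)$ exists for all $\xi\in\RR$. It is smooth in $\xi$, with $R'=-\ui R^2$. Let $\phi\in V'$ and $v=R\phi$. The real and imaginary parts of $\dual\phi v=\ui\xi\norm v_H^2+\dual{\calA v}{v}$ give
\[
\alpha\norm v_V^2\le|\dual\phi v|\qquad\text{and}\qquad|\xi|\,\norm v_H^2\le|\dual\phi v|+M\norm v_V^2 .
\]
Therefore $\norm v_V^2+\norm{z^{1/2}v}_H^2\le C|\dual\phi v|$. If $\phi=\psi+z^{1/2}x$ with $\psi\in V'$ and $x\in H$, then
\[
|\dual\phi v|\le\norm\psi_{V'}\norm v_V+\norm x_H\norm{z^{1/2}v}_H .
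\]
By the Cauchy--Schwarz inequality, the map $(\psi,x)\mapsto(v,z^{1/2}v)$, that is,
\[
m(\xi)=\begin{pmatrix}R&z^{1/2}R\\ z^{1/2}R&zR\end{pmatrix}:V'\times H\to V\times H,
\]
is thus bounded uniformly in $\xi$. It follows that $\ui\xi R=I-\calA R$ is uniformly bounded on $H$ (by the lower right entry) and on $V'$ (by the upper left entry). Each entry of $m$ has the form $z^\theta R$, and
\[
\xi\,\frac{\mathrm d}{\mathrm d\xi}(z^\theta R)=z^\theta R\,\Bigl(\theta\,\frac{\ui\xi}{z}-\ui\xi R\Bigr).
\]
So $\xi m'(\xi)$ is uniformly bounded too, and Mikhlin's theorem applies to $m$.

For Schwartz functions $f$ and $g$, define Schwartz functions $w=S(f,g)$ and $h$ by $(\widehat w,\widehat h)=m\,(\widehat g,\widehat f)$. Then $\norm w_{L_p(V)}+\norm h_{L_p(H)}$ is bounded by a multiple of $\norm f_{L_p(H)}+\norm g_{L_p(V')}$. The function $u=Jw$ satisfies
\[
\widehat u=R\,(\widehat f+z^{-1/2}\widehat g)\qquad\text{and}\qquad z\widehat u=\widehat h .
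\]
These identities say that $u'+\calA u=f+Jg$ and $u'=h-u$. Since $\norm u_{L_p(H)}\le C\norm w_{L_p(V)}$, we obtain \eqref{eq:autonomous}. The lemma follows by density.
\end{proof}

Next we move a time-dependent operator past $J$. For a continuous function $B:\RR\to\calB(V,V')$, put
\[
[B]:=\sup_t\norm{B(t)}+\int_0^\infty\sup_t\norm{B(t)-B(t-s)}\,\frac{\mathrm ds}{s^{3/2}},
\]
and write $Bu$ for the function $t\mapsto B(t)u(t)$.

\begin{lemma}\label{lem:commutator}
If $[B]<\infty$, there is a linear operator $T:L_p(V)\to L_p(V')$ of norm at most $[B]$ such that $BJw=JTw$ for all $w\in L_p(V)$.
\end{lemma}

\begin{proof}
We use Marchaud's formula for the half derivative (see \cite[\S5]{SKM}), in the following form. With $k(s)=e^{-s}/(2\sqrt\pi\,s^{3/2})$,
\[
z^{1/2}=1+\int_0^\infty(1-e^{-\ui\xi s})\,k(s)\ud s .
\]
Indeed, the two sides agree at $\xi=0$, and their $\xi$-derivatives agree by \eqref{eq:gamma}. Consequently, if $y\in L_1(X)$ and the integral in
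\[
Dy:=y+\int_0^\infty\bigl(y-y(\cdot-s)\bigr)\,k(s)\ud s
\]
converges absolutely in $L_1(X)$, then $\widehat{Dy}=z^{1/2}\widehat y$, and hence $y=JDy$.

Define
\[
Ku(t):=\int_0^\infty\bigl(B(t)-B(t-s)\bigr)u(t-s)\,k(s)\ud s,\qquad T:=B+KJ .
\]
Since $k(s)\le s^{-3/2}$, the integral converges absolutely in $L_q(V')$ when $u\in L_q(V)$, for $q=1$ and $q=p$, and Minkowski's inequality gives $\norm T\le[B]$.

Let $w\in C_c^\infty(\RR;V)$ and $u=Jw$. Then $\norm{u-u(\cdot-s)}_{L_1(V)}\le s\norm{w'}_{L_1(V)}$. So $Du$ is defined, and $Du=w$ by comparison of Fourier transforms. Integrating the identity
\[
B(t)u(t)-B(t-s)u(t-s)=B(t)\bigl(u(t)-u(t-s)\bigr)+\bigl(B(t)-B(t-s)\bigr)u(t-s)
\]
against $k(s)$, we see that $D(Bu)$ is defined and equals $BDu+Ku=Tw$. Thus $BJw=JD(Bu)=JTw$. By continuity this extends to all $w\in L_p(V)$.
\end{proof}

The two lemmas combine to solve the perturbed equation on the line. Here the spaces may be real or complex.

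\begin{lemma}\label{lem:perturbation}
If $[B]\le1/(2C_0)$, then for every $F\in L_p(H)$ there is $u\in W^1_p(H)\cap L_p(V)$ with
\[
u'+(\calA+B)u=F\qquad\text{and}\qquad\norm u_{W^1_p(H)}\le C_0\norm F_{L_p(H)} .
\]
\end{lemma}

\begin{proof}
In the real case we complexify, which preserves $M$, $\alpha$ and $[B]$, and take the real part of the solution. So let the spaces be complex. By \eqref{eq:autonomous}, the map $w\mapsto S(F,-Tw)$ on $L_p(V)$ has Lipschitz constant at most $1/2$. Let $w$ be its fixed point and $u=Jw$. Then
\[
u'+\calA u=F-JTw=F-Bu,
\]
and \eqref{eq:autonomous} yields $\norm w_{L_p(V)}+\norm u_{W^1_p(H)}\le C_0\norm F_{L_p(H)}+\tfrac12\norm w_{L_p(V)}$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing from $u$ to $e^{-\delta t}u$ replaces $A(t)$ by $A(t)+\delta$ and changes the norms involved only to equivalent ones. We therefore assume $\delta=0$. Then each $A(t)$ is boundedly invertible on $H$. If $y$ is a $W^1_p$-solution of $y'+A(t)y=0$ on an interval, then almost everywhere
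\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\norm{y(t)}_H^2=-2\Re\fra(t;y(t),y(t))\le0 .
\end{equation}
This proves uniqueness.

For existence, consider an interval $[a,b]\subset[0,\tau]$ of length at most $\eta\le\tau$. Let $r(t)$ be the point of $[a,b]$ nearest to $t\in\RR$, and put $B(t):=\calA(r(t))-\calA(a)$. By \eqref{eq:modulus},
\[
[B]\le\omega(\eta)+\int_0^\infty\omega(\min\{s,\eta\})\,\frac{\mathrm ds}{s^{3/2}} .
\]
Condition \eqref{eq:dini} forces $\omega(0+)=0$. So $B$ is continuous and, by \eqref{eq:dini} and dominated convergence, the right-hand side tends to $0$ as $\eta\to0$. Fix $\eta$ so that it is at most $1/(2C_0)$. This choice does not depend on $a$ or $b$.

We solve the equation on $[a,b]$ with a given initial value $x\in E_a$. The trace theorem provides
\[
v\in W^1_p(-\infty,a;H)\cap L_p(-\infty,a;\dom(A(a)))
\]
with $v(a)=x$ and with norm at most $C\norm x_{E_a}$. Apply Lemma~\ref{lem:perturbation} with $\calA=\calA(a)$ and
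\[
F:=\begin{cases}v'+A(a)v&\text{on }(-\infty,a),\\ f&\text{on }(a,b),\\ 0&\text{on }(b,\infty).\end{cases}
\]
It gives $u\in W^1_p(H)\cap L_p(V)$ with $\calA(r(t))u(t)=F(t)-u'(t)$ for almost every $t$. The right-hand side lies in $H$, so $u(t)\in\dom(A(r(t)))$. In particular $u'+A(t)u=f$ on $(a,b)$.

On $(-\infty,a)$ the function $y=u-v$ solves $y'+A(a)y=0$. As in \eqref{eq:energy}, $\norm{y(t)}_H\ge\norm{y(a)}_H$ for all $t\le a$. Since $y\in L_p(-\infty,a;H)$, we must have $y(a)=0$, that is, $u(a)=x$.

On $(b,\infty)$ we have $u=-A(b)^{-1}u'\in L_p(b,\infty;\dom(A(b)))$. The trace theorem then shows that $u(b)\in E_b$, with $\norm{u(b)}_{E_b}\le C\norm u_{W^1_p(H)}$. Together with the estimate in Lemma~\ref{lem:perturbation}, this gives
\begin{equation}\label{eq:step}
\norm u_{W^1_p(a,b;H)}+\norm{u(b)}_{E_b}\le C\bigl(\norm f_{L_p(a,b;H)}+\norm x_{E_a}\bigr).
\end{equation}

Finally, divide $[0,\tau]$ into finitely many intervals of length at most $\eta$. Solve on them in turn, starting from $u_0$ and taking each final value as the next initial value. The pieces match at the endpoints, so they form a solution $u\in W^1_p(0,\tau;H)$ of \eqref{eq:P}. Estimate \eqref{eq:main} follows from \eqref{eq:step} and $A(\cdot)u(\cdot)=f-u'$.
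\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The operator $\delta+A(t)$ is invertible and maximal accretive. Hence $(H,\dom(A(t)))_{1/2,2}=\dom((\delta+A(t))^{1/2})$ with equivalent norms, by \cite[Corollaries~4.30 and~4.37]{Lu09}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pieces}]
The inclusions $E^j_{t_j}\subset E^{j+1}_{t_j}$ are continuous by the closed graph theorem. Apply Theorem~\ref{thm:main} on the intervals $[t_{j-1},t_j]$ in turn. Each final value lies in $E^j_{t_j}$, with the bound \eqref{eq:main}, and so is an admissible initial value for the next interval.
\end{proof}

\section{Examples}

We return to the two examples of \cite{HO}, to see what the theorem says about initial values. In both of them $\omega(s)=cs^\beta$ with $\beta>1/2$. The additional condition on $\omega$ in \cite{HO} would require $\beta>1-1/p$.

\subsection{Elliptic operators}
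Take $H=L_2(\RR^d)$, $V=W^1_2(\RR^d)$ and
\[
\fra(t;u,v)=\int_{\RR^d}a(t,x)\nabla u\cdot\overline{\nabla v}\ud x,
\]
where the complex matrix $a$ is measurable, bounded and uniformly elliptic, and $\norm{a(t,\cdot)-a(s,\cdot)}_\infty\le c|t-s|^\beta$. Theorem~\ref{thm:main} gives maximal $L_p$-regularity for all $p\in(1,\infty)$ and all $u_0\in E_0$. If $a(0,\cdot)$ is the identity matrix, then $E_0$ is the Besov space $B^{2-2/p}_{2,p}(\RR^d)$.

\subsection{Robin boundary conditions}
Let $\Omega$ be a bounded Lipschitz domain, $H=L_2(\Omega)$, $V=W^1_2(\Omega)$ and
\[
\fra(t;u,v)=\int_\Omega\nabla u\cdot\overline{\nabla v}\ud x+\int_{\partial\Omega}b(t,\cdot)\,u\overline v\ud\sigma,\qquad b\in C^\beta([0,\tau];L_\infty(\partial\Omega)).
\]
The trace operator $V\to L_2(\partial\Omega)$ is bounded and compact, which gives [H2], [H3] and \eqref{eq:modulus}. Hence the heat equation with the boundary condition $\partial_\nu u+b(t,\cdot)u=0$ has maximal $L_p$-regularity for all $p\in(1,\infty)$ and all $u_0\in E_0$.

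\end{document}
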